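\documentclass{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theoremO}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\conv}{\operatorname{conv}}

\title{Least area of convex bodies with given width and inradius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the least area of a plane convex body with prescribed minimal width and
inradius. It is attained by the convex hull of a disc and a concentric regular
polygon with an odd number of vertices. This number goes to infinity when the
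width tends to twice the inradius.

We deduce a complete system of inequalities between area, inradius and width,
which settles this case of a problem raised by Santal\'o in 1961. The proof
relies on the area form on support functions and on a parity argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a plane convex body with area $A$, minimal width $w$ and inradius $r$,
so that $2r\le w\le 3r$. In \cite{pal}, J.~P\'al proved that for given $w$ the
equilateral triangle has the least area. The classical argument finds in $K$ the
incircle together with three disjoint caps, whose vertices are at distance $w-r$
from the center. This bounds $A$ from below in terms of $r$ and $w$. But for
$2r<w<3r$ the disc with these caps has width less than $w$, and the bound is not
attained.

L.A.~Santal\'o \cite{san} asked for a complete system of inequalities between any
three of the following quantities: area, perimeter, diameter, width, inradius,
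circumradius. He solved six of the twenty cases, and others were obtained for
example in \cite{HSe,BHS,DHP}. The triple $(A,r,w)$ is among those listed as open
in \cite{DHP}. The largest area is known, and is given by isosceles triangles
\cite{HS}. In the present article we find the smallest one.

\begin{theoremO}\label{main}
Suppose that $2r<w\le 3r$, and set
$$T_n=\frac{w/r-1-\cos(\pi/n)}{\sin(\pi/n)}~.$$
Then
\begin{equation}\label{eq main}
A\ \ge\ r^2\Big(\pi+\min_{n\ge3,\ n\text{ odd}} n\,(T_n-\arctan T_n)\Big)~.
\end{equation}
If $n$ realizes the minimum, the convex hull of a disc of radius $r$ and of a
concentric regular $n$-gon of circumradius $r\sqrt{1+T_n^2}$ has inradius $r$ and
width $w$, and gives equality.
\end{theoremO}

For $w=3r$ this is P\'al's triangle. When $w/r$ decreases, five caps become better
than three at $w/r\simeq2.1955$, seven become better than five at
$w/r\simeq 2.075$, and so on. So the lower boundary of Santal\'o's diagram is made
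of infinitely many arcs.

\begin{theoremO}\label{main2}
Three positive numbers $A,r,w$ are the area, the inradius and the minimal width of
a plane convex body if and only if either $w=2r$ and $A\ge\pi r^2$, or
$2r<w\le3r$, \eqref{eq main} holds and
$$(w-2r)^2(4r-w)A^2\le r^4w^3~.$$
\end{theoremO}

The area is a quadratic form in the support function, of Lorentzian signature
modulo translations. In particular it is concave in the odd part of the support
function, and one expects a minimizer to oscillate as fast as convexity allows
between the two bounds given by the incircle and by the width. In the first part
of the article we cut the support function into monotone pieces, and we bound the
area of each piece by a \emph{concave} function of its amplitude. We use here
M.~Lassak's description of reduced bodies \cite{las1,las2}. The bodies made of
circular arcs and tangent segments that we meet are close to those of
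\cite{sho}.

In the second part we use that the number of pieces is odd. Together with
concavity, this leaves a one-parameter family of cases between $n$ and $n+2$ caps,
and the worst case is at one end. The passage from three to five caps needs a
closer look. The decimal numbers that appear there are rounded values of explicit
elementary functions.

\section{The area of an oscillation}

Except in Section~\ref{sec thm2} we set $r=1$, and $B$ is the unit disc centered at the origin. We write
$$W=w=1+k~,\quad \delta=k-1\in(0,1]~,\quad c=\sqrt{k^2-1}~,\quad R=W^2/4-1\ \ge\delta~.$$

\subsection{Discs with caps}\label{sec caps}

A point at distance $\rho\ge1$ from the origin adds to $B$ a cap of area
$$C(\rho)=T-a~,\qquad T=\sqrt{\rho^2-1}~,\quad a=\arctan T~.$$
We have $C'=T/\rho$ and $C''=1/(\rho^2T)$. Hence $C(1+y)/y^{3/2}$ is decreasing,
and is at most $2\sqrt2/3$.

For $0<s<\pi$ let $\varphi(s)=T-\arctan T$, where $T=(k-\cos s)/\sin s$. The minimum
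of $\varphi$ is $C(k)$, attained at $s_0=\arccos(1/k)\le\pi/3$. The half-line
$\rho\ge k$ is parametrized by $s\ge s_0$, and then
$$s=a+b~,\qquad b=\arccos(k/\rho)~,\qquad U:=\sqrt{\rho^2-k^2}=\frac{1-k\cos s}{\sin s}~.$$
With $v=U/T\in[0,1)$, which increases with $s$, a computation gives
\begin{equation}\label{derivees}
\varphi'=\frac{T^2U}{kT+U}=\frac{c^2v}{(1-v^2)(k+v)}~,\qquad
\frac{\varphi''}{c}=\frac{(k-v)(k+kv^2+2v^3)}{(k+v)^2(1-v^2)^{3/2}}~,
\end{equation}
and $\partial_k\varphi=\sin^2a/\sin s$. We set
$$M_k(\xi)=\min_{s\ge s_0}\big(\varphi(s)-\xi s\big)~,\qquad
X^*=\min_{n\ge3,\ n\text{ odd}}n\varphi(\pi/n)~.$$
So \eqref{eq main} reads $A-\pi\ge X^*$.

\begin{fact}\label{convexite}
Let $s\ge s_0$. Then $\varphi''(s)>c/2$. If $s\le\pi/3$, and if
$\varphi'(s)\le\delta$ or $s\le5s_0/3$, then $\varphi''(s)\le c$.
\end{fact}

\begin{proof}
For fixed $v$, the ratio $\varphi''/c$ increases with $k$. At $k=1$ it is larger
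than $1/2$, because
\begin{multline*}
4(1-v+2v^2)^2-(1+v)^5(1-v)\\
=3(1-2v-v^2/3)^2+5v^2(1-2v)^2+\tfrac23v^4+4v^5+v^6>0~.
\end{multline*}
The condition $s\le\pi/3$ means $k\le(2+v)/(1+2v)$, and gives
$$\frac{\varphi''}c\le\frac{2+v+2v^2+3v^3+4v^4}{2(1+v+v^2)^2(1-v^2)}~.$$
This is at most $1$ if $3+2v-3v^2-8v^3-4v^4-2v^5\ge0$, which holds for $v\le5/8$.
Now $\varphi'\le\delta$ means $k(1-v-v^2)\ge v^3$, so it implies $v<5/8$. And if
$v=5/8$ at some $s\le\pi/3$, then $k\le7/6$, $s_0<0.55$ and
$\tan b\ge0.8\sin s_0$. There $b\ge2s_0/3$, so $s\ge 5s_0/3$.
\end{proof}

\begin{fact}\label{admissible}
If $n$ is odd and $\pi/n<s_0$, then $nC(k)>X^*$. In particular $X^*$ is attained
only for $\pi/n\ge s_0$.
\end{fact}

\begin{proof}
Let $n'\ge3$ be the largest odd integer with $\pi/n'\ge s_0$. Then
$\pi/n'=(1+x)s_0$ with $x\le2/3$. As $C(k)=\tan s_0-s_0\ge cs_0^2/3$,
Fact~\ref{convexite} gives
$\varphi(\pi/n')\le C(k)(1+3x^2/2)\le C(k)(1+x)$. So
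$n'\varphi(\pi/n')\le\pi C(k)/s_0<nC(k)$.
\end{proof}

Let $n$ be odd with $s=\pi/n\ge s_0$, and consider the body of
Theorem~\ref{main}. Its caps are disjoint, its inradius is $1$ and its area is
$\pi+n\varphi(s)$. Its width in the direction making an angle $\theta\in[0,s]$
with a vertex is
$$\max(1,\rho\cos\theta)+\max(1,\rho\cos(s-\theta))~.$$
This is equal to $W$ at $b$ and $a$, concave on $[b,a]$, and at least $W$
elsewhere. The last assertion of Theorem~\ref{main} follows.

\subsection{The area form}

We say that a function $h$ of the angle $\theta$ is \emph{convex} on an interval if
$S_h=h''+h$ is a non-negative measure. For $r_0\ge1$ we set
$$\Q_{r_0}(h)=\tfrac12\big(H^2-H'^2-1\big)~,\qquad H=\max(h,r_0)~,$$
and we call $r_0$ the \emph{floor}. Note that
$\Q_{r_0}(h)\ge\frac12(h^2-h'^2-1)$. If $h$ is the support function of $K_0$, the
area of $\conv(B\cup K_0)$ is $\pi+\int_0^{2\pi}\Q_1(h)$, see \cite{sch}. An
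integration by parts gives the following.

\begin{fact}\label{monotone}
Let $h\le\tilde h$ be convex on an interval, with $H=\tilde H$ at both ends. Then
$$\int\Q_{r_0}(\tilde h)-\int\Q_{r_0}(h)=\frac12\int(\tilde H-H)\,(dS_H+dS_{\tilde H})\ \ge0~.$$
\end{fact}

A convex body is \emph{reduced} if every convex body strictly contained in it has
a smaller minimal width. By Zorn's Lemma, $K$ contains a reduced body $K_0$ of
width $W$. A \emph{thickness chord} is a chord of length $W$ joining two parallel
support lines at distance $W$.

\begin{theorem}[{Lassak \cite{las1,las2}, see also \cite{LM}}]\label{lassak}
Let $K_0$ be a plane reduced body of width $W$. There is exactly one thickness
chord in each direction of width $W$. If $a_1b_1$ and $a_2b_2$ are thickness
chords, and if the width is larger than $W$ in the directions between them, then
the segments $a_1a_2$ and $b_1b_2$ are on the boundary, one of them is orthogonal
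to $a_1b_1$ and the other one to $a_2b_2$ (they are the arms of a
\emph{butterfly}). Moreover $K_0$ is a Hausdorff limit of reduced bodies of width
$W$ whose boundary is made of finitely many such arms and arcs of circles of
radius $W$.
\end{theorem}

Let $B$ be the incircle of $K$. We may suppose that the origin is interior to
$K_0$. Otherwise $K$ has a point at distance $W$ from the origin. If $k\le1.3$,
then $A-\pi\ge C(2)>0.68>3\varphi(\pi/3)$. If $k\ge1.3$, a chord of length $W+1$
gives $A\ge W(W+1)/2$. This exceeds $\pi+3\varphi(\pi/3)$ at $k=1.3$, and its
derivative in $k$ is at least $2.8$, against at most $2.6$.

As $W>2$, the boundary of $K$ touches $B$ at three points that are not on a closed
half-circle. So the support function $h$ of $K_0$ satisfies
\begin{equation}\label{contacts}
h(\beta_1),\ h(\beta_2+\pi),\ h(\beta_3)\le1\qquad\text{for some }\ \beta_1<\beta_2<\beta_3<\beta_1+\pi~.
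\end{equation}
Approximate $K_0$ within $\epsilon$ as in Theorem~\ref{lassak}, replace $B$ by
$(1+\epsilon)B$, and rescale. As $X^*$ is continuous in $k$, it is enough to prove
$$X:=\int_0^{2\pi}\Q_1(h)\ \ge\ X^*$$
when $K_0$ has finitely many arms and arcs, $h>0$, and \eqref{contacts} holds.

\subsection{Links and runs}

A \emph{link} is a pair of functions $f=\rho\cos(\theta-\alpha)$ and
$g=\rho'\cos(\theta-\alpha')$, together with an interval $[\theta^-,\theta^+]$,
possibly a point, on which $f$ and $g$ are positive and which is a component of
$\{f+g\ge W\}$. We call $\rho,\rho'$ the radii and $\alpha,\alpha'$ the axes, chosen
within $\pi/2$ of the interval. The \emph{angle} of the link is $s=\alpha'-\alpha$.
The midpoint of the interval is a critical point of $f+g$, so it lies between the
two axes, strictly if $s\ne0$. Hence $f(\theta^-)-f(\theta^+)$ is zero or has the
sign of $s$. The link is \emph{negative} if $s<0$, and \emph{positive} otherwise.

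By Theorem~\ref{lassak} there are an odd integer $N$ and links $(f_i,f_{i+1})$,
$i\in\mathbb Z$, with $\theta_i^+\le\theta_{i+1}^-$ and
$f_{i+N}(\theta+\pi)=f_i(\theta)$, such that
$$\big(h(\theta+i\pi),\,h(\theta+(i+1)\pi)\big)=
\begin{cases}(f_i,\,W-f_i)&\text{on the \emph{arc} }[\theta_{i-1}^+,\theta_i^-]~,\\
(f_i,\,f_{i+1})&\text{on }[\theta_i^-,\theta_i^+]~.\end{cases}$$
Indeed, a butterfly is a link, and opposite to a circular arc lies its center. Arcs
and links reduced to a point are inserted to make them alternate. We denote by
$\rho_i$ and $\alpha_i$ the radius and the axis of the \emph{vertex} $f_i$.

If the link $i$ is negative, then $\theta_i^-<\alpha_i$ and
$\theta_i^+>\alpha_{i+1}$. So two negative links are never adjacent. Let us cut at
each vertex that lies between two positive links. The pieces are called
\emph{runs}. The links of a run are alternately positive and negative, the first and
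the last being positive. So there is an odd number of runs in a period. To a cut
vertex $f_i$ we attach the floor
$$\max\big(1,\ \min\nolimits_{[\theta_{i-1}^+,\theta_i^-]}(W-f_i)\big)~.$$

Consider a run, with vertices $f_0,\ldots,f_q$, $q$ odd, and let $r_0,r_1$ be the
floors of $f_0$ and $f_q$. Let $h_1$ be the side of the even vertices and $h_2$ the
side of the odd ones. Where $h_1+h_2=W$, we call $h_1$ the \emph{level}. The arc of an inner
odd vertex lies before its axis, and the arc of an inner even vertex lies after its
axis. So the level is non-increasing along the run. We define
$$\Lag_\lambda=\Big(\int_{\alpha_0}^{\theta_0^-}+\int_{\theta_0^-}^{\theta_{q-1}^+}+\int_{\theta_{q-1}^+}^{\alpha_q}\Big)\big(\Q_{r_1}(h_1)+\Q_{r_0}(h_2)-\lambda\big)~.$$
The first and last integrals are oriented, and in them $(h_1,h_2)$ stands for
$(f_0,W-f_0)$ and $(W-f_q,f_q)$ respectively.

As the level is monotone, the floors can be replaced by $1$ in these integrals,
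except for $W-f_0$ and $W-f_q$ outside of their arcs. These exceptional parts
cancel between adjacent runs. Hence
\begin{equation}\label{somme}
X=\lambda\pi+\sum_{\text{runs}}\Lag_\lambda~.
\end{equation}
By the definition of the floors,
\begin{equation}\label{bords}
\rho_0\ge W-r_0~,\qquad\text{and}\qquad f_0(\theta_0^-)\ge W-r_0\ \text{ if }\ \theta_0^-<\alpha_0~,
\end{equation}
and symmetrically at the other end. The \emph{amplitude} of the run is
$$\mu=\max(0,\,W-r_0-r_1)\in[0,\delta]~.$$

\subsection{From a run to a link}

A single positive link with two floors satisfying \eqref{bords} will be considered
as a run. If $\mu>0$, its side $g$ reaches the floor $r_0$ at
$\psi=\alpha'-\arccos(r_0/\rho')$. We say that the link is \emph{tight} if $\mu=0$,
or if $\psi\le\theta^+$ and the symmetric condition holds for $f$.

\begin{proposition}\label{reduction}
To each run one can associate a tight positive link, with the same floors and
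satisfying \eqref{bords}, whose $\Lag_\lambda$ is not larger, for all $\lambda\le R$.
\end{proposition}

\begin{proof}
For a level $h$ we write $\bar h=W-h$ and
$$e_\lambda(h)=\tfrac12(h^2+\bar h^2)-1-\lambda=R-\lambda+(h-W/2)^2\ \ge0~.$$
We use three operations, none of which increases $\Lag_\lambda$.

(a) \emph{Speeding up an arc.} If the level decreases along an arc with speed
$p(h)$, the arc contributes $\int(m/p-m'p)\,dh$, where $m\ge e_\lambda$ and $m'\ge0$
depend only on $h$. This does not increase when $p$ increases.

(b) \emph{Flattening a link.} By Fact~\ref{monotone}, on $[\theta^-,\theta^+]$ we can
replace $g$ by $W-f$, or $f$ by $W-g$. This prolongs one of the two adjacent arcs.

(c) \emph{Removing a negative link.} Let $f$ be its even vertex and $g$ its odd
vertex, and write $\theta^-+t$ for the axis of $f$. If $t\le0$, we flatten the link to
$(f,W-f)$. If $t>0$, then $\theta^-+2t\le\theta^+$. Let $h=f(\theta^-)$. As $g/f$ is
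increasing, Fact~\ref{monotone} allows us to replace $g$ by $(\bar h/h)f$ on
$[\theta^-,\theta^-+2t]$, and by $W-f$ afterwards. The first piece starts and ends at
the level $h$, and each of its halves contributes at least
\begin{equation}\label{palier}
t\,e_\lambda(h)+\tfrac12(h^2+\bar h^2)(\tan t-t)\ \ge0~.
\end{equation}
So it can be discarded. In both cases, what remains prolongs backwards the arc of
$f$, and the level decreases on it.

Let us bound the speeds. On the arc of an inner even vertex $f_j$ we have
$p^2+h^2=\rho_j^2$, and $p^2+\bar h^2$ is increasing. At $\theta_j^-$ we have
$0\le p\le f_{j+1}'$. So $p^2+\bar h^2\le\rho_{j+1}^2$ on this arc, even after it is
prolonged by (c). In the same way, on the arc of an inner odd vertex,
$p^2+\bar h^2=\rho_j^2$ and $p^2+h^2\le\rho_{j-1}^2$.

\emph{Step 1: we may suppose that $\rho_0$ is the largest even radius, and
$\rho_q$ the largest odd radius.} Let $j$ be the first even index with
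$\rho_j>\rho_0$. For the negative link $j-1$ we have $t>0$. Otherwise
$0\le-f_j'\le f_{j-1}'$ at $\theta_{j-1}^-$, and $\rho_j\le\rho_{j-2}$. Let $h$ be the
level at $\theta_{j-1}^-$. Before this direction, flatten the positive links along
their even vertex, remove the negative ones, and speed everything up to
$\sqrt{\rho_0^2-h_1^2}$. We obtain the arc of $f_0$ from its axis to the level $h$. Its
length is $t_0=\arccos(h/\rho_0)<t$, and it contributes at least
$$t_0\,e_\lambda(h)-h\bar h\,(\tan t_0-t_0)~.$$
Adding \eqref{palier}, we see that everything before $\alpha_j$ can be discarded. On
the second half of the piece given by (c), we replace $(\bar h/h)f_j$ by $W-f_j$. This
is allowed, because the mean of $\Q_{r_0}$ is at least
$\frac12(\max(\bar h,r_0)^2-1)$ for the former, by Fact~\ref{monotone}, and at most
this number for the latter. We get a shorter run starting at $f_j$, that satisfies
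\eqref{bords}. We repeat this, and then do the same from the other end.

\emph{Step 2: we may suppose that $q=1$.} Suppose $q\ge3$. Let $\rho=\rho_0$,
$\rho'=\rho_q$, and
$$P(h)=\sqrt{\rho^2-h^2}~,\qquad \bar P(h)=\sqrt{\rho'^2-\bar h^2}~.$$
Let $h^*$ be the zero of the affine function $P^2-\bar P^2$, so that $P\le\bar P$ above
$h^*$. We keep one positive link: the first one if it ends at a level $\le h^*$;
otherwise the last one if it starts at a level $\ge h^*$; otherwise the one, if any, whose
range of levels has $h^*$ in its interior. We remove the negative links. We flatten
the other positive links, along their even vertex above $h^*$ and along their odd
vertex below. Then we speed up the arcs, to $P$ above $h^*$ and to $\bar P$ below. If no
link is kept, the result is a positive link with $\theta^-=\theta^+$, at the level
$h^*$.

Otherwise, let $(f,g)$ be the kept link. Suppose that its radii are less than $\rho$
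and $\rho'$. Then it is an inner link, so $f$ decreases and $g$ increases on it. We
increase both radii, keeping the initial and final levels, so that the common length
$\tau$ of the two sides decreases. For one side, with radius $\tilde\rho$ and
$p=\sqrt{\tilde\rho^2-h^2}$, we have $\tau=\int dh/p$. Differentiating under the
integrals, the derivative of $\int\Q$ with respect to $\tau$ is a mean value, for the
weight $p^{-3}dh$, of a function equal to $\frac12(\tilde\rho^2-1)$ above the floor
$r_i$ and to $\frac12(r_i^2-1)$ below. This function is at least $\frac12(h^2-1)$, and
the weight increases with $h$. By Chebyshev's inequality, the sum of the two
derivatives minus $\lambda$ is at least the uniform mean of $e_\lambda$. So
$\Lag_\lambda$ does not increase. We stop when one radius reaches its bound.

By symmetry we can now suppose that $f$ has radius $\rho$, and that $\bar P\le P$ at
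the final level of the link. Let $\hat g$ be the function
$\rho'\cos(\theta-\hat\alpha)$ that takes the value $g(\theta^+)$ at $\theta^+$, with
slope $\bar P$. It is the vertex of the following arc. We have
$g'\le\hat g'\le-f'$ at $\theta^+$. So $\hat g\le g$ on $[\theta^-,\theta^+]$, and
$(f,\hat g)$ is a positive link ending at $\theta^+$. We replace $g$ by
$\max(\hat g,W-f)$, using Fact~\ref{monotone}. The result is the single link
$(f,\hat g)$, and \eqref{bords} still holds.

\emph{Step 3: tightness.} Suppose that $\mu>0$ and $\psi>\theta^+$. Up to $\psi$, the
side $h_2$ is below its floor, and $h_1\ge W-r_0$ on $[\alpha,\psi]$. Replace $f$ by the
function $\hat\rho\cos(\theta-\hat\alpha)$ tangent to $W-g$ at $\psi$. On the first side
this removes the sector between the points of contact of the support lines with
normals $\alpha$ and $\psi$. This sector has angle $\hat\alpha-\alpha\ge0$ and radius at
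least $W-r_0$. So $\Lag_\lambda$ decreases by at least
$(\hat\alpha-\alpha)\,e_\lambda(W-r_0)$. The new link has $\theta^-=\theta^+=\psi$, and is
tight. The other case is symmetric.
\end{proof}

\begin{remark}\label{rem lambda}{\rm
The link does not depend on $\lambda$. The hypothesis $\lambda\le R$ was used only
through $e_\lambda(h)\ge0$, at the levels of the pieces that were modified, and at
$W-r_0$ or $r_1$ in Step~3.
}\end{remark}

\subsection{The cost of a link}

\begin{lemma}\label{sommet}
Let $0\le\xi\le c^2$. For $\rho\ge k$ and $|\psi|\le\pi/2$,
$$C(\rho)+c\,(k-\rho\cos\psi)_+-\xi(a+\psi)\ \ge\ M_k(\xi)~.$$
\end{lemma}

\begin{proof}
Consider a minimum point of the left-hand side. If $\rho\cos\psi\ge k$, then
$\psi\le b$ and we are done. Otherwise the derivative in $\psi$ gives
$c\rho\sin\psi=\xi$. So $U<\rho\sin\psi\le c$ and $\rho\cos\psi\ge1$. Let us increase $T$,
keeping $\sigma=a+\psi$ fixed. As $\rho\cos\psi=\cos\sigma+T\sin\sigma$, the derivative is
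$$\rho^{-2}\big(T^2-c\,(T\rho\cos\psi+\rho\sin\psi)\big)<\rho^{-2}\big(c^2+U^2-cT-cU\big)\le0~,$$
a contradiction.
\end{proof}

For $0\le\kappa\le1$, let us define
$$L_\kappa(\mu)=\begin{cases}\dfrac\mu\kappa\,C(1+\kappa)&\text{if }\mu<\kappa~,\\[2mm]
M_{1+\mu}(\mu-\kappa)&\text{if }\mu\ge\kappa~,\end{cases}$$
with $L_0(0)=0$.

\begin{proposition}\label{cout}
Consider a tight positive link satisfying \eqref{bords}, and let
$\Lambda=\frac12(r_0^2+r_1^2)-1$. If $\mu=0$, then
$\Lag_\lambda\ge(\Lambda-\lambda)s$. If $\mu>0$ and $\xi\ge\lambda-\Lambda$, then
\begin{enumerate}[nolistsep]
\item $\Lag_\lambda\ge M_{1+\mu}(\xi)$ if $0\le\xi\le\mu(2+\mu)$;
\item $\Lag_\lambda\ge L_\kappa(\mu)$ if $\xi=\mu-\kappa$ with $0\le\kappa\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\alpha=0$ and let $\theta_0=\min(0,\theta^-)$. Let $h_2$ be equal to $W-f$ on
$[\theta_0,\theta^-]$ and to $g$ on $[\theta^-,s]$. By \eqref{bords},
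$h_2(\theta_0)\le r_0$, and the second side contributes
$\frac12(r_0^2-1)\theta_0+\int_{\theta_0}^s\Q_{r_0}(h_2)$. As $h_2\ge g$,
Fact~\ref{monotone} shows that this is at least $\frac12(r_0^2-1)s$. This gives the
first assertion.

Let $\mu>0$. Write $r_1=\rho\cos a$, $T=\rho\sin a$, and $r_0=\rho'\cos a'$,
$T'=\rho'\sin a'$, so that $\psi=s-a'$. The measure $S_{\max(g,r_0)}$ has an atom $T'$
at $\psi$, and by tightness $h_2(\psi)\ge W-f(\psi)$. So the second side contributes at
least
$$\tfrac12\big((r_0^2-1)s+r_0^2(\tan a'-a')+T'd\big)~,\qquad d=(W-r_0-\rho\cos\psi)_+~.$$
The first side is symmetric. Hence $\Lag_\lambda\ge\frac12(E+E')$, where
\begin{equation}\label{eq E}
E=r_1^2(\tan a-a)+T'd-\xi(a+\psi)
\end{equation}
and $E'$ is obtained by exchanging the two sides. Moreover $-b\le\psi<\pi/2$, where
$\rho\cos b=W-r_0=r_1+\mu$.

Let $y=\rho-r_1\ge\mu$. When $r_1$ increases and $y$ is fixed, $a$ decreases and $d$
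does not decrease. The term $r_1^2(\tan a-a)$ increases, its derivative being
$r_1(\tan a+\sin a-2a)$. Also $T'^2\ge\mu(2+\mu)$. So for $\xi\ge0$, $E$ is at least
the expression of Lemma~\ref{sommet} with $1+\mu$ and $1+y$ in place of $k$ and
$\rho$. This proves (1), and (2) for $\mu\ge\kappa$.

Let $u=\mu/\kappa<1$. As $a-b\ge\mu/T$, we have $E\ge C(1+y)+(\kappa-\mu)\mu/T$. If
$y\ge\kappa u^{2/3}$, then $C(1+y)\ge uC(1+\kappa)$. Otherwise, as $r_1\le2-\mu$,
$$T^2=y(2r_1+y)\le\kappa u^{2/3}\big(4+\kappa(u^{2/3}-2u)\big)\le\kappa u^{2/3}(4+\tfrac1{27})~.$$
So $T\,C(1+\kappa)\le2\kappa^2u^{1/3}\le\kappa^2(1+\sqrt u)$, and
$$E\ge u^{3/2}C(1+\kappa)+u(1-\sqrt u)\,C(1+\kappa)=uC(1+\kappa)~.\qedhere$$
\end{proof}

\begin{lemma}\label{concave}
The function $L_\kappa$ is concave, and non-increasing for $\mu\ge\kappa$.
\end{lemma}

\begin{proof}
For $\mu\ge\kappa$, $L_\kappa(\mu)$ is the minimum over $b\in[0,\pi/2)$ of
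$C(\rho)-(\mu-\kappa)(a+b)$, where $\rho=(1+\mu)/\cos b$. For fixed $b$, the second
derivative in $\rho$ is
$$\frac1{\rho^2T}\Big(1-2(1+\mu)+(\mu-\kappa)\big(2+T^{-2}\big)\Big)<0~,$$
because $T^2\ge2\mu$. At $\mu=\kappa$ the minimum is given by $b=0$, for which the
derivative in $\mu$ is $\sin a-a\le0$. On $[0,\kappa]$, $L_\kappa$ is linear and
increasing.
\end{proof}

If $\mu>0$, then $\Lambda=\delta-\mu+\frac12(r_0-1)^2+\frac12(r_1-1)^2$. If $\mu=0$,
then $\Lambda\ge R$. So \eqref{somme} and Propositions~\ref{reduction} and \ref{cout}
give
\begin{equation}\label{maitresse}
X\ \ge\ (\delta-\kappa)\pi+\sum_{\text{runs}}L_\kappa(\mu)\qquad\text{for all }\kappa\in[0,\delta]~.
\end{equation}

\section{The number of caps}

\subsection{Parity}

Let $\mu_j$ be the amplitudes of the runs in a period, in cyclic order.

\begin{lemma}\label{parite}
We have $\sum\mu_j=n\delta+2y$, with $n\ge3$ odd and $0\le y<\delta$. The sum of any
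$n+1$ of the $\mu_j$ is at most $n\delta+y$.
\end{lemma}

\begin{proof}
Truncate the level to $[1,k]$. Then $\sum\mu_j$ is its total variation over a period.
On a link both sides are concave, so each component of $\{h\le1\}$ contains a direction
of width $W$. The sets $\{h\le1\}$ and $\{h(\cdot+\pi)\le1\}$ are disjoint. So by
\eqref{contacts} the variation is at least $3\delta$.

Let $1+z_j$ be the floors, truncated at $k$. Then $\mu_j=\delta-z_j-z_{j+1}$. Let $I$ be
a set of $n+1$ runs. As the number of runs is odd and $n+1$ is even, two consecutive
elements of $I$ are separated by an odd number of runs. If these go from the floor
$z_i$ to the floor $z_j$, the alternating sum of their amplitudes is
$\delta-z_i-z_j$. The two elements of $I$ have amplitudes at most $\delta-z_i$ and
$\delta-z_j$. Hence
$$\sum_{l\in I}(\delta-\mu_l)+\sum_{l\notin I}\mu_l\ge\delta~,$$
which is the second assertion.
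\end{proof}

So $(\mu_j)$ is majorized by $(\delta,\ldots,\delta,y,y,0,\ldots,0)$, where $\delta$
appears $n$ times. By Karamata's inequality, Lemma~\ref{concave} and \eqref{maitresse},
\begin{equation}\label{karamata}
X\ge\Psi_n(\kappa)+2L_\kappa(y)~,\qquad\text{where }\ \Psi_n(\kappa)=(\delta-\kappa)\pi+nM_k(\delta-\kappa)~.
\end{equation}

\subsection{From $n$ to $n+2$ caps}

Let $\sigma(\kappa)\ge s_0$ be defined by $\varphi'(\sigma)=\delta-\kappa$, so that
$\Psi_n'=n\sigma-\pi$. Let $s_n=\max(\pi/n,s_0)$, and
$$\kappa_n=\delta-\varphi'(s_n)~,\qquad F_n=n\varphi(s_n)=\Psi_n(\kappa_n)~,\qquad \Xi_n(y)=\Psi_n(y)+2C(1+y)~.$$
By Fact~\ref{admissible}, $F_n\ge X^*$ for every odd $n\ge3$.

If $y\le\kappa_n$, we take $\kappa=\kappa_n$ in \eqref{karamata} and get $X\ge F_n$. If
$0\le\kappa_{n+2}\le y$, we take $\kappa=\kappa_{n+2}$. As
$L_\kappa(y)\ge L_\kappa(\delta)$, we get $X\ge F_{n+2}$. For the same reason
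$\Xi_n(\kappa_{n+2})\ge F_{n+2}$. If $\kappa_{n+2}<0$, then $\kappa=0$ gives
$X\ge\Xi_{n'}(0)$, where $n'\ge5$ is the largest odd integer with $\kappa_{n'}<0$. In the
remaining cases, $\kappa=y$ gives $X\ge\Xi_n(y)$. So we have to bound $\Xi_n$ from below on
$[\max(\kappa_n,0),\kappa_{n+2}]$.

\begin{lemma}\label{pas de min}
If $\kappa_n\ge0$, then $\Xi_n\ge\min(F_n,F_{n+2})$ on $[\kappa_n,\kappa_{n+2}]$.
\end{lemma}

\begin{proof}
This holds at both ends. At an interior critical point, $2C'(1+y)=\pi-n\sigma$. As
$C''(1+y)\le C'(1+y)/2y$, Fact~\ref{convexite} gives
$$2C''(1+y)\le\frac{\pi-n\sigma}{2y}<\frac{n(y-\kappa_n)}{cy}\le\frac n{\varphi''(\sigma)}~.$$
So $\Xi_n''<0$ there, and there is no interior local minimum.
\end{proof}

\begin{lemma}
If $n\ge5$ and $\kappa_n<0\le\kappa_{n+2}$, then $\Xi_n\ge F_{n+2}$ on $[0,\kappa_{n+2}]$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma(0)<\pi/5$, and let us extend $\varphi$ by $C(k)$ on $[0,s_0]$. We claim
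that $\varphi(5\sigma/7)\le\frac57\varphi(\sigma)$. At $\sigma$ we have $k(1-v-v^2)=v^3$, so
$v>0.543$. Then $a+b<\pi/5$ forces $T<0.45$. In turn $k<1.07$, $v<0.55$,
$1.19c\le T\le1.2c$, $U\le0.66c$ and $b\le0.6a$. Let $s_1$ be the point where $T=1.05c$,
so that $U>0.32c$ there. By concavity of $\arctan$,
$s_1\ge0.875a+0.48b\ge5\sigma/7$. For $T\le0.45$, the function
$(T-\arctan T)/T^{2.75}$ is increasing. So
$\varphi(s_1)/\varphi(\sigma)\le(1.05/1.19)^{2.75}<5/7$, as claimed.

Let $\Theta=n\sigma<\pi$. By the claim and convexity,
$(n+2)\varphi(\Theta/(n+2))\le n\varphi(\sigma)$. Lemma~\ref{pas de min} holds with $\Theta$
in place of $\pi$, with the same proof, and then $\kappa_n=0$. Hence
$$\Xi_n(y)\ge(n+2)\,\varphi\Big(\frac\Theta{n+2}\Big)+(\delta-y)(\pi-\Theta)~.$$
As $\delta-y\ge\varphi'(s_{n+2})$, this is at least $F_{n+2}$ by convexity.
\end{proof}

\subsection{From three to five caps}

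It remains to consider the case $n=3$, $\kappa_3<0$, $y\le\kappa_5$. Let
$\lambda_3=\varphi'(\pi/3)$ and $e=-\kappa_3=\lambda_3-\delta$. For fixed
$s\in[0.9,\pi/3]$, we have $\partial_k\varphi'(s)<1$. For $1.15\le k\le1.212$,
$\lambda_3$ increases with $k$, with derivative at least $0.1$ up to $k=1.194$, and
$F_3-F_5$ is a concave function of $k$. These facts follow from
$\varphi'=\sin^2a\,(1-k\cos s)/\sin^2s$ and
$\partial_k^2\varphi=2T/((1+T^2)^2\sin^2s)$. We will use the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$k$ & $1.15$ & $1.194$ & $1.195$ & $1.201$ & $1.212$\\
\hline
$\lambda_3$ & $0.2042$ & $0.21013$ & $0.21023$ & $0.2109$ & $0.21188$\\
\hline
$F_3-F_5$ & $0.0479$ & $0.0018$ & $0.0006$ & &\\
\hline
\end{tabular}
\end{center}
In particular $k<1.212$.

\subsubsection*{The case $k\le1.15$}
As $\varphi'(0.92)>0.152$ for $k=1.15$, we have $\sigma(0)\le0.92$, so
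$\pi-3\sigma(0)\ge2c/3$. By Fact~\ref{convexite},
$$\Xi_3'(y)\le2\sqrt{2y}-2c/3-3y/c\le0~.$$
So $\Xi_3\ge\Xi_3(\kappa_5)\ge F_5$.

\subsubsection*{A quadratic estimate}
From now on $k\ge1.15$. Then $\varphi''\ge0.57c$ on $[s_0,\pi/3]$. Indeed, by
\eqref{derivees} it suffices to check that
$$(1.15-v)(1.15+1.15v^2+2v^3)-0.57(1.15+v)^2(1-\tfrac32v^2+\tfrac12v^4)$$
is positive on $[0,0.66]$. This polynomial is convex there, and at $v=0.39$ its value
is $0.038$ and its derivative is $-0.022$. Hence
\begin{equation}\label{quadratique}
\Psi_3(\kappa)\ge F_3-\frac{3(\kappa+e)^2}{1.14\,c}\qquad\text{for }-e\le\kappa\le\delta~.
\end{equation}
At a local minimum of $\Xi_3$ we have $2C''(1+y)\ge3/c$, which implies $y<0.076$. So it
is enough to consider $y\le0.076$. There $2C(1+y)\ge1.82\,y^{3/2}$, and
$$\Xi_3(y)\ge F_3-D(y)~,\qquad D(y)=\frac{3(y+e)^2}{1.14\,c}-1.82\,y^{3/2}~.$$

\subsubsection*{The case $1.15\le k\le1.194$}
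We have
$$D(y)\le4.64\,\big(y+0.0162+0.9(1.194-k)\big)^2-1.82\,y^{3/2}~.$$
The right-hand side is convex in $k$. For $y\le0.076$ it is less than $0.043$ at
$k=1.15$, and less than $0.0015$ at $k=1.194$. As $F_3-F_5$ is concave,
$D\le F_3-F_5$, and $\Xi_3\ge F_5$.

\subsubsection*{The case $k\ge1.194$}
Now $3/(1.14c)\le4.04$ and $e\le0.0162$. So $D\le0$ on $[0.022,0.076]$, and
$D\le0.001$ on $[0.01,0.022]$. We can suppose $y<0.022$. Let us call \emph{long} the
three runs of largest amplitudes, and \emph{short} the other ones. Let $Z$ be the sum
of $\delta-\mu$ over the long runs.

Suppose that $Z\ge z=0.01$. By Lemma~\ref{parite}, $(\mu_j)$ is majorized by
$(\delta,\delta,\delta-z,y+z,y,0,\ldots)$. Take $\kappa=y+z\le0.032$. By concavity,
$$\frac{L_\kappa(\delta-z)-L_\kappa(\delta)}z\ge-\frac{M_k(\delta-\kappa)}{\delta-\kappa}\ge0.9-\frac{\varphi(0.9)}{\delta-0.032}\ge0.28~,$$
the worst case being $k=1.194$. As $C(1+\kappa)/\kappa\le0.17$, \eqref{maitresse} gives
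$X\ge F_3-D(\kappa)+0.11z\ge F_3$.

So we can suppose that $Z<0.01$, and $\ell=y+Z<0.032$. The short runs have amplitudes at
most $\ell$, with sum $2y+Z$. The floors of the long runs exceed $1$ by $Z$ in total. So
between two long runs there is an even number of short runs, and their floors, truncated
at $k$, are alternately at most $1+\ell$ and at least $k-\ell$. Let
$$\delta'=\delta+\tfrac12(\delta-\ell)^2~,\qquad\lambda^*=\min(\lambda_3,\ \delta'-\ell)~.$$
On a short run, $\Lambda\ge\delta'-\mu$, and the levels satisfy
$|h-W/2|\ge\delta/2-\ell$. By Remark~\ref{rem lambda} and Proposition~\ref{cout}, such a
run has $\Lag_\lambda\ge L_\ell(\mu)$ for all $\lambda\le\lambda^*$. So the short runs
contribute at least $C(1+\ell)\ge0.91\,\ell^{3/2}$ in total.

For the link associated to a long run of amplitude $\delta-z$, and
$0.17\le\lambda\le\lambda_3$, Proposition~\ref{cout} gives
\begin{equation}\label{long}
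\Lag_\lambda\ge M_{k-z}(\lambda-z)\ge M_k(\lambda)~.
\end{equation}
Indeed the derivative in $z$ of the middle term is $s-\sin^2a/\sin s\ge b$, at the point
realizing the minimum. Moreover $e-\frac12(\delta-\ell)^2\le0.1\ell$, so
$\lambda_3-\lambda^*\le1.1\ell$. Suppose that Proposition~\ref{reduction} holds for the
long runs with $\lambda=\lambda^*$. Then \eqref{somme} and \eqref{quadratique} give
$$X\ge F_3-4.04\,(1.1\ell)^2+0.91\,\ell^{3/2}\ge F_3~.$$
This concludes the proof if $\lambda^*\le R$.

Finally let $\lambda^*>R$, so that $k<1.201$. With $\lambda=R$ we get
$X\ge F_3-4.04(\lambda_3-R)^2$. For $k\le1.195$ this is at least
$F_3-0.0002\ge F_5$. For $k\ge1.195$ we have $\lambda_3-R\le0.0058$. So either
$X\ge F_3$, or the link associated to each long run satisfies
\begin{equation}\label{presque}
\Lag_R\le M_k(R)+0.00014~.
\end{equation}

\begin{lemma}
If \eqref{presque} holds, then $g(\theta^-)\le1.02$ and $f(\theta^+)\le1.02$.
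\end{lemma}

\begin{proof}
In \eqref{long} we have $b\ge0.2$, so $z\le0.0007$. Let $\tilde k=k-z$, $\xi=R-z$, and
$\tilde M=M_{\tilde k}(\xi)$. The numbers $E$ and $E'$ of \eqref{eq E} lie in
$[\tilde M,\tilde M+0.00028]$. We write $\tilde c$, $\tilde\rho$ and $\tilde U$ for the
quantities of Lemma~\ref{sommet} to which $E$ was compared.

For these values of $\tilde k$ and $\xi$, Lemma~\ref{sommet} still holds with $1/2$ in
place of the coefficient $\tilde c$. Indeed, in its proof we now have
$\tilde\rho\sin\psi=2\xi\in[0.407,0.423]$, so $T<0.79$, $\tilde\rho\cos\psi>1.116$, and
$T^2<\frac12(1.116\,T+0.407)$. As $T'\ge\tilde c\ge0.652$, we obtain
$E\ge\tilde M+0.152\,d$. Hence $d\le0.0019$.

The same proof shows that the minimum over $\psi$ of the expression of
Lemma~\ref{sommet} decreases with $\tilde\rho$ as long as $\tilde c\tilde U<\xi$. Afterwards
it is equal to $\varphi(s)-\xi s$. This is minimal for some $\tilde U\in[0.45,0.47]$, and on
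$[0.4,0.52]$ we have $ds/d\tilde U\ge1$ and $\varphi''\ge0.37$. Hence
$\tilde U\in[0.4,0.52]$, for both vertices. So, as long as their values are at most
$1.02$, the slope of $W-f$ is at most $0.565$, and after $\psi$ the slope of $g$ is at
least $0.738$.

Thus $g$ reaches $1.02$ before $\psi+0.0272$. At that time
$W-f\le r_0+d+0.565\cdot0.0272<1.02$. So $f+g>W$ there, and $g(\theta^-)\le1.02$. The other
inequality is symmetric.
\end{proof}

So in the proof of Proposition~\ref{reduction} a link was kept, its range of levels
contains $[1.02,W-1.02]$, and Step~3 was not used. All the other pieces have
$|h-W/2|\ge0.0775$, so $e_{\lambda^*}(h)\ge0$ on them. When the radii of the kept link are
increased, they are at least $W-1.02$. So in Chebyshev's inequality we can replace
$\frac12(h^2-1)$ by $\frac12(\max(h,W-1.02)^2-1)$ for $h\ge1.02$. The sum of the values of
this non-decreasing function at $h$ and $W-h$ is at least $R+0.006\ge\lambda^*$. Hence
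Proposition~\ref{reduction} holds for the long runs with $\lambda=\lambda^*$, and
$X\ge F_3$.

This completes the proof of Theorem~\ref{main}.

\subsection{Proof of Theorem~\ref{main2}}\label{sec thm2}

If $w=2r$, the convex hulls of two discs of radius $r$ give all the areas $A\ge\pi r^2$.
Let $w>2r$. For completeness we recall the upper bound of \cite{HS}. The body $K$ is
contained in a triangle with the same incircle, whose heights $\eta_i$ are at least $w$.
The numbers $x_i=1/(2r)-1/\eta_i$ have sum $1/(2r)$ and satisfy $x_i\ge1/(2r)-1/w$. The
area of the triangle is $(8x_1x_2x_3/r)^{-1/2}$. The product $x_1x_2x_3$ is log-concave, so
on this simplex it is minimal at a vertex, that is, when two heights are equal to $w$. This
gives the inequality, and a triangle $\Delta$ for which it is an equality.

Now join the body of Theorem~\ref{main} to its circumscribed triangle by Minkowski
combinations, and this triangle to $\Delta$ inside the simplex. This is a continuous path
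of bodies with inradius $r$ and width at least $w$. Replace each of them by the Minkowski
combination with its incircle that has width exactly $w$. The inradius is unchanged, the
path remains continuous and its ends are the same. So all the intermediate areas are
attained.

\bigbreak

Our proof starts with an approximation, so it does not identify all the cases of equality.

\begin{question}
Are the bodies of Theorem~\ref{main} the only minimizers, up to isometries?
\end{question}

\end{document}
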